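\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{support}}

\begin{document}
\title{Optimal Inputs of the Gaussian Channel with an Oblivious Relay Are Discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal signaling is studied for a power-constrained Gaussian channel whose output reaches the decoder through one oblivious relay and a link of finite rate, also known as the information bottleneck channel. It is shown that, for every power and every link rate, an optimal input exists and every optimal input has finitely many mass points in each bounded interval. This proves the single-relay case of a conjecture of Zaidi, Estella Aguerri, and Shamai, and implies that Gaussian codebooks are never optimal. When time-sharing is allowed, every phase that carries information uses countably infinitely many mass points. For complex and multiple-antenna channels, optimal inputs are shown to be supported on a proper real-analytic set.
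\end{abstract}

\section{Introduction}
\label{sec:intro}

In a cloud radio access network, the radio head that observes the channel does not know the codebook of the transmitter. It compresses its observation and forwards the result to a remote decoder over a link of rate $R$. Sanderovich, Shamai, Steinberg, and Kramer~\cite{SSSK} introduced an information-theoretic model for such an \emph{oblivious} relay. With one relay, the capacity is the largest value of $\I(X;U)$ subject to $\I(Y;U)\leq R$, where $X$ is the channel input, $Y$ is the observation of the relay, and $U$ is a description of $Y$. The model was later extended to allow time-sharing and several users~\cite{SES,EZCS}. For a fixed input distribution, the optimization over $U$ is the information bottleneck problem~\cite{TPB}.

For the Gaussian channel with an average power constraint, the optimization over the input has remained open. If the input is Gaussian, the best description is Gaussian and the rate is explicit~\cite{SSSK,CGTW}. However, binary signaling does better for some values of the parameters~\cite{SSSK}. The problem of finding the optimal input is raised in~\cite{EZCS}, and Zaidi, Estella Aguerri, and Shamai~\cite{ZES} conjecture that it is discrete. Discreteness is known in related problems: for a fixed quantizer with finitely many levels~\cite{SDM}, under an amplitude constraint~\cite{Smith,CHK}, and under non-coherent fading~\cite{ATS}. For the amplitude-constrained channel, even the growth of the number of mass points is now understood~\cite{FBD,FZGW}. None of these results applies here, because the description is optimized jointly with the input and may be continuous. We are not aware of an earlier proof of the conjecture for any power and rate, or of a proof that Gaussian inputs are suboptimal for all of them.

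This paper proves the conjecture for one relay, for every power and every rate (Theorem~\ref{th:main} in Section~\ref{sec:model}). The rate limit alone forces the input to be discrete, however large the rate is. We also show that, with time-sharing, the optimal constellations are infinite (Theorem~\ref{th:ts}).

Our approach starts from the analysis of covert communication over Rayleigh-fading channels by Tahmasbi, Savard, and Bloch~\cite{TSB}, which itself builds on~\cite{Smith,ATS}. Their optimality condition contains two competing information terms and cannot be inverted as a single Laplace transform. They continue it analytically beyond the support of the input and reach a contradiction from its growth at infinity. They also control small perturbations through the $\chi_2$ divergence. Our objective has two competing terms as well, but there is a new obstacle. A Gaussian input with a Gaussian description satisfies the first-order condition with equality at \emph{every} point, so that condition cannot yield a contradiction. We therefore apply continuation and growth comparison to a \emph{second-order} condition, obtained by perturbing the input and the relay together.

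Several other ingredients have precedents. Second-order perturbations are used in~\cite{GA} to bound cardinalities and in~\cite{AZ} to improve on Gaussian inputs in networks. Lemma~\ref{lm:relay} is a version of the self-consistent equation of~\cite{TPB}. Lemma~\ref{lm:dual} uses the duality argument behind Douglas' factorization lemma~\cite{Douglas}, and Lemma~\ref{lm:mult} is a variant of the fact that Fock spaces have only constant multipliers~\cite{Zhu}. The proof of Theorem~\ref{th:ts} uses flash signaling with a threshold detector, as in~\cite{KL}.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:proof} proves Theorem~\ref{th:main}, with existence in Section~\ref{sec:exist} and discreteness in Section~\ref{sec:discrete}. Section~\ref{sec:ts} proves Theorem~\ref{th:ts}. Technical proofs are collected in the appendices.

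\section{Notation and Conventions}
\label{sec:notation}

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\varphi$ is the standard Gaussian density on $\R^d$. We write $\D$ for the relative entropy and $\chi_2$ for the chi-square divergence. Both satisfy the data-processing inequality, and $\D\leq\chi_2$. For a random variable $V$, we set $\|V\|\triangleq(\E V^2)^{1/2}$. The letter $K$ denotes a finite constant that may change from line to line. It may depend on the distributions under study, but not on the running variables $x,y,z,u$.

A subset of $\R^d$ is \emph{thin} if it lies in the zero set of a real-analytic function on $\R^d$ that is not identically zero. A thin set is nowhere dense and has Lebesgue measure zero. A thin subset of $\R$ has finitely many points in every bounded interval.

Let $\calH_d$ be the set of measurable functions $h:\R^d\to\R$ such that $\int|h(y)|e^{|y|^2/10}dy<\infty$. For $h\in\calH_d$, the Laplace transform $\widehat h(z)\triangleq\int e^{z\cdot y}h(y)dy$ is entire on $\mathbb{C}^d$. Since $x\cdot y\leq|y|^2/10+5|x|^2/2$, it satisfies
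\begin{align}
|\widehat h(z)|\leq K e^{\frac52|\operatorname{Re}z|^2}.\label{eq:laplace}
\end{align}

\section{System Model and Main Results}
\label{sec:model}

The relay observes
\begin{align}
Y=X+Z,
\end{align}
where $Z$ has density $\varphi$ and is independent of $X$. The input takes values in a closed set $\calX\subset\R^d$ that contains $0$ and at least one other point. Its cost is $c(x)\triangleq x^{\top}\Lambda x$, with $\Lambda$ positive definite. The \emph{scalar channel} is the case $d=1$, $\calX=\R$, $c(x)=x^2$. A compact $\calX$ adds an amplitude constraint, and $d=2$ gives the complex channel. A multiple-antenna channel with a total power constraint takes the above form after a singular value decomposition.

A \emph{strategy} is a pair $(\mu,T)$, where $\mu$ is the distribution of $X$ and $T(du|y)$ is a Markov kernel from $\R^d$ to a standard Borel space $\calU$. The kernel produces $U$ from $Y$, so that $X-Y-U$ is a Markov chain. The space $\calU$ is part of the choice. We take the single-letter formula of~\cite{SSSK} as the definition of capacity:
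\begin{align}
C(P,R)\triangleq\sup\big\{\I(X;U):\ \E c(X)\leq P,\ \I(Y;U)\leq R\big\}.\label{eq:cap}
\end{align}
A strategy that attains the supremum is called \emph{optimal}. We have $C(P,R)\leq R$ by data processing. We also have $C(P,R)>0$ for $P,R>0$, as a two-point input with a one-bit description that is erased often enough shows.

\begin{theorem}
\label{th:main}
Let $0<P,R<\infty$. An optimal strategy exists, and the input distribution $\mu$ of every optimal strategy has a thin support. In particular, if $d=1$, then $\mu$ is discrete with finitely many mass points in every bounded interval.
\end{theorem}

On the scalar channel, let $X$ be Gaussian with variance $P$, and let $U$ be $Y$ plus independent Gaussian noise of variance $(1+P)/(e^{2R}-1)$. This strategy is feasible and achieves the right-hand side of~\eqref{eq:gauss} below. Its support is not thin, which gives the following.

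\begin{corollary}
For the scalar channel and all $0<P,R<\infty$,
\begin{align}
C(P,R)>\frac12\log\frac{1+P}{1+Pe^{-2R}}.\label{eq:gauss}
\end{align}
\end{corollary}

In the model of~\cite{SES,EZCS}, the transmitter and the relay may also agree on a schedule. A \emph{time-sharing strategy} is a finite list of strategies, called phases, with positive weights that sum to one. Let $\overline C(P,R)$ be the supremum in~\eqref{eq:cap} when $\I(X;U)$, $\E c(X)$, and $\I(Y;U)$ are replaced by their weighted averages. A phase is \emph{active} if $\I(X;U)>0$ in that phase.

\begin{theorem}
\label{th:ts}
Let $0<P,R<\infty$. The supremum $\overline C(P,R)$ is attained. In every time-sharing strategy that attains it, the input of every active phase has a thin support. For the scalar channel, this support is unbounded, and hence countably infinite.
\end{theorem}

These results call for three comments. First, they do not hold at $R=\infty$, where the Gaussian input is the unique optimizer of the scalar channel. Second, for $d=1$ with an amplitude constraint, Theorem~\ref{th:main} gives a finite constellation. Without that constraint, Theorem~\ref{th:ts} shows that no finite constellation reaches $\overline C$. Third, Theorem~\ref{th:main} also concerns the bottleneck problem itself. Among all real sources of given power observed in Gaussian noise, only discrete sources maximize the relevant information at a given rate.

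\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

\subsection{Existence proof}
\label{sec:exist}

Existence follows by applying the next lemma to a maximizing sequence.

\begin{lemma}
\label{lm:compact}
Let $P,R<\infty$. Consider a sequence of strategies with $\limsup_n\E_n c(X)\leq P$ and $\limsup_n\I_n(Y;U)\leq R$. There exists a strategy with $\E c(X)\leq P$, $\I(Y;U)\leq R$, and $\I(X;U)\geq\limsup_n\I_n(X;U)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:compact}.
\end{proof}

\subsection{Discreteness proof}
\label{sec:discrete}

The argument has four steps.
\begin{enumerate}
\item We show that an optimal relay has a positive density with explicit bounds, so that it can be perturbed in both directions.
\item We perturb the input and the relay together. The effect of the input perturbation on the cross term turns out to be bounded by its $\chi_2$ effect on $Y$.
\item By duality, this bound becomes a family of identities between analytic functions on the support of the input.
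\item If the support is not thin, the identities hold everywhere. Their growth at infinity then forces $U$ to be independent of $X$.
\end{enumerate}

Fix an optimal strategy $(\mu,T)$ and write $C\triangleq C(P,R)>0$. Let $f\triangleq\varphi*\mu$ be the density of $Y$, and let $q$ be the distribution of $U$. Since $\I(Y;U)<\infty$ and $f>0$, there is a measurable $L\geq0$ such that $T(du|y)=L(y,u)q(du)$ for almost every $y$. Define
\begin{align}
\ell(x,u)\triangleq\int\varphi(y-x)L(y,u)dy,\qquad \imath\triangleq\log\ell(X,U),\qquad \jmath\triangleq\log L(Y,U).
\end{align}
For every $x\in\R^d$, $\ell(x,\cdot)$ is the density with respect to $q$ of the description produced by the input $x$. The variables $\imath$ and $\jmath$ are integrable, with means $\I(X;U)$ and $\I(Y;U)$.

Appendix~\ref{app:aux} establishes the following facts. First,
\begin{align}
K^{-1}e^{-\frac34|y|^2}\leq f(y)\leq1,\qquad \E\big[|X|^2\,\big|\,Y=y\big]\leq K(1+|y|^2).\label{eq:f}
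\end{align}
Second, there are measurable sets $\calU_1\subset\calU_2\subset\cdots$, whose union has full $q$-measure, such that for $u\in\calU_N$,
\begin{align}
\int\ell(x,u)\mu(dx)=1\quad\text{and}\quad|\log\ell(x,u)|\leq N(1+|x|^2)\ \text{ for all }x\in\R^d.\label{eq:good}
\end{align}
We discard the complement of this union from $\calU$.

\subsubsection{Step one: the form of the optimal relay}

\begin{lemma}
\label{lm:relay}
We have $\I(Y;U)=R$. Moreover, there are $\lambda>0$ and a function $W$ with $|\log W(y)|\leq K(1+|y|^2)$ such that, after a change of $L$ on a null set,
\begin{align}
L(y,u)=\frac{e^{m(y,u)/\lambda}}{W(y)},\qquad\text{where } m(y,u)\triangleq\E[\log\ell(X,u)\,|\,Y=y].\label{eq:gibbs}
\end{align}
The function $\log L$ is bounded on $B\times\calU_N$ for every bounded $B\subset\R^d$ and every $N$. Finally, $k(y)\triangleq\D(T(\cdot|y)\|q)$ satisfies $0\leq k(y)\leq K(1+|y|^2)$.
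\end{lemma}

\begin{proof}
We first show that $C<\I(X;Y)$. Otherwise $\I(X;Y|U)=0$, and hence $\E[X|Y]=\E[X|U]$ almost surely. The map $y\mapsto\E[X|Y=y]$ is real-analytic. Its Jacobian is the conditional covariance of $X$, which is nonzero because $\mu$ is not a point mass. Some coordinate $V$ of $\E[X|Y]$ therefore has thin level sets, and so has no atoms. Since $V$ is almost surely a function of $Y$ and a function of $U$, we get $\I(Y;U)\geq\I(V;V)=\infty$, a contradiction.

Keep $\mu$ fixed, and let $F(r)$ be the supremum of $\I(X;U')$ over descriptions $U'$ with $\I(Y;U')\leq r$. The function $F$ is non-decreasing, and $F(R)=C$. It is concave, because the relay may choose between two kernels at random and disclose its choice. Finite quantizers of $Y$ show that $\sup_rF(r)=\I(X;Y)>C$. Any supergradient $\lambda$ of $F$ at $R$ is therefore positive, and every description with $\I(Y;U')<\infty$ satisfies
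\begin{align}
\I(X;U')-\lambda\I(Y;U')\leq C-\lambda R.\label{eq:lagr}
\end{align}
Taking $U'=U$ gives $\I(Y;U)=R$.

By Jensen's inequality and the first part of~\eqref{eq:good}, $m(y,u)\leq-\log f(y)\leq K(1+|y|^2)$ for all $u$. By~\eqref{eq:f} and the second part of~\eqref{eq:good}, $|m(y,u)|\leq NK(1+|y|^2)$ for $u\in\calU_N$. Define
\begin{align}
W(y)\triangleq\int e^{m(y,u)/\lambda}q(du),\qquad L^*\triangleq e^{m/\lambda}/W,\qquad T^*(du|y)\triangleq L^*(y,u)q(du).
\end{align}
The two bounds on $m$ give $|\log W(y)|\leq K(1+|y|^2)$ and $\log L^*(y,u)\leq K(1+|y|^2)$. They also show that $\log L^*$ is bounded on each $B\times\calU_N$. It remains to prove that $L=L^*$ almost everywhere.

We mark with a star the quantities computed under $(\mu,T^*)$. We have $\I^*(Y;U)\leq\E^*\log L^*(Y,U)<\infty$. Applying Theorem~\ref{th:dv} to $\log\max(\ell,1)$ shows that the positive part of $\log\ell(X,U)$ is integrable under $(\mu,T^*)$. Applying it to $\log\ell$, and using the first part of~\eqref{eq:good}, gives
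\begin{align}
\I^*(X;U)\geq\E^*\log\ell(X,U)=\E^*m(Y,U).
\end{align}
Hence $\I^*(X;U)-\lambda\I^*(Y;U)\geq\lambda\E\log W(Y)$. On the other hand,
\begin{align}
C-\lambda R=\E\big[m(Y,U)-\lambda\log L(Y,U)\big]=\lambda\E\log W(Y)-\lambda\E\,\D\big(T(\cdot|Y)\|T^*(\cdot|Y)\big).
\end{align}
By~\eqref{eq:lagr}, the last divergence vanishes.
\end{proof}

\subsubsection{Step two: a second-order condition}

For a bounded measurable function $a$ on $\calX$, set $\bar a\triangleq\E[a(X)|Y]$. By the Markov property, $\bar a=\E[a(X)|Y,U]$ as well. We abbreviate $a(X)$ to $a$ inside expectations. Let $\calA$ be the vector space of bounded measurable $a$ such that
\begin{align}
\E[a]=\E[a\,c(Y)]=\E[a\,k(Y)]=0.\label{eq:A}
\end{align}
Note that $\E[c(Y)|X]=c(X)+\operatorname{tr}\Lambda$ and $\E[\jmath\,|X,Y]=k(Y)$. Therefore $\E[a\,c(X)]=\E[a\jmath]=0$ for $a\in\calA$.

\begin{lemma}
\label{lm:second}
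Let $G=G(Y,U)$ be bounded, with $\E[G|Y]=0$, $\E[G\jmath]=0$, and $\|G\jmath\|<\infty$. For all $a\in\calA$,
\begin{align}
|\E[aG\imath]|\leq\big(5\|G\|+\|G\jmath\|\big)\,\|\bar a\|.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Take $\epsilon$ and $\delta$ such that $|\epsilon a|\leq\frac12$ and $|\delta G|\leq\frac12$. Define the strategy $\mu'\triangleq(1+\epsilon a)\mu$, $T'\triangleq(1+\delta G)T$, and mark its quantities with a prime. Its cost equals that of $\mu$. The new law of $(X,Y,U)$ has density $(1+\epsilon a)(1+\delta G)$ with respect to the old one, and the new law of $(Y,U)$ has density $(1+\epsilon\bar a)(1+\delta G)$. These densities are bounded away from $0$ and $\infty$, so all terms below are finite.

By the chain rule for densities,
\begin{align}
\I'(X;U)&=\E'[\imath]+\E'\,\D(P'_{U|X}\|P_{U|X})-\D(q'\|q),\label{eq:chainx}\\
\I'(Y;U)&=\E'[\jmath]+\E'\,\D\big(T'(\cdot|Y)\|T(\cdot|Y)\big)-\D(q'\|q).\label{eq:chainy}
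\end{align}
By~\eqref{eq:gibbs}, $\E[\imath\,|Y,U]=\lambda\jmath+\lambda\log W(Y)$, so that $\E[G\imath]=0$. Hence
\begin{align}
\E'[\imath]=C+\epsilon\E[a\imath]+\epsilon\delta\E[aG\imath],\qquad \E'[\jmath]=R+\epsilon\delta\E[\bar aG\jmath].
\end{align}
We bound two of the divergences by $\chi_2$ divergences. Using data processing and $\E[G|Y]=0$,
\begin{align}
\D(q'\|q)&\leq\chi_2(P'_{YU}\|P_{YU})=\epsilon^2\|\bar a\|^2+\delta^2\E[(1+\epsilon\bar a)^2G^2]\leq\epsilon^2\|\bar a\|^2+4\delta^2\|G\|^2,\\
\E'\,\D\big(T'(\cdot|Y)\|T(\cdot|Y)\big)&\leq\delta^2\E[(1+\epsilon\bar a)G^2]\leq2\delta^2\|G\|^2.
\end{align}
We drop the middle term of~\eqref{eq:chainx} and the last term of~\eqref{eq:chainy}, and obtain
\begin{align}
\I'(X;U)-C&\geq\epsilon\E[a\imath]+\epsilon\delta\E[aG\imath]-\epsilon^2\|\bar a\|^2-4\delta^2\|G\|^2,\label{eq:low}\\
\I'(Y;U)-R&\leq|\epsilon\delta|\,\|\bar a\|\,\|G\jmath\|+2\delta^2\|G\|^2.\label{eq:up}
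\end{align}

The perturbed strategy may violate the rate constraint. If $R'\triangleq\I'(Y;U)>R$, erase $U$ independently with probability $1-R/R'$. This multiplies both mutual informations by $R/R'$ and restores feasibility, so $\I'(X;U)\leq CR'/R$. Since $C\leq R$, we have in all cases
\begin{align}
\I'(X;U)-C\leq\max\big(0,\I'(Y;U)-R\big).
\end{align}
Together with~\eqref{eq:low} and~\eqref{eq:up}, this yields
\begin{align}
\epsilon\E[a\imath]+\epsilon\delta\E[aG\imath]\leq\epsilon^2\|\bar a\|^2+6\delta^2\|G\|^2+|\epsilon\delta|\,\|\bar a\|\,\|G\jmath\|.
\end{align}
Taking $\delta=0$ and letting $\epsilon\to0$ from both sides shows that $\E[a\imath]=0$. The remaining inequality is homogeneous of degree two, so it holds for all real $\epsilon$ and $\delta$. Optimizing their ratio gives~\eqref{eq:second}, because $2\sqrt6\leq5$.
\end{proof}

The right-hand side of~\eqref{eq:second} involves only the smoothed function $\bar a$. On the left-hand side, $a$ is multiplied by a function of $X$ \emph{before} it is smoothed. The next two steps show that such a bound can hold only on a thin support.

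\subsubsection{Step three: identities on the support}

Call $\psi:\calU\to\R$ a \emph{test function} if it is bounded and measurable, vanishes outside some $\calU_N$, and satisfies $\int\psi\,dq=0$. For such a function, define
\begin{align}
b_\psi(x)\triangleq\int\psi(u)\log\ell(x,u)\,q(du),\qquad \omega_\psi(y)\triangleq\frac{f(y)}{\varphi(y)}\int\psi(u)\log L(y,u)\,q(du).
\end{align}
By~\eqref{eq:good}, $|b_\psi(x)|\leq K(1+|x|^2)$. By Lemma~\ref{lm:ell} in Appendix~\ref{app:aux}, $b_\psi$ is real-analytic. By Lemma~\ref{lm:relay}, $\omega_\psi$ is locally bounded.

\begin{lemma}
\label{lm:dual}
Let $\psi$ be a test function. Let $v:\R^d\to\R$ be bounded, measurable, and compactly supported, with $\int v\,\omega_\psi=0$. There exists $h\in\calH_d$ such that
\begin{align}
b_\psi(x)\,\widehat v(x)=\widehat h(x)\qquad\text{for all }x\in\supp(\mu).\label{eq:identity}
\end{align}
\end{lemma}

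\begin{proof}
Choose
\begin{align}
G(y,u)\triangleq\frac{v(y)\psi(u)}{\varphi(y)L(y,u)}.
\end{align}
By Lemma~\ref{lm:relay}, $G$ and $G\jmath$ are bounded. We have $\E[G|Y]=0$ because $\int\psi\,dq=0$, and $\E[G\jmath]=\int v\,\omega_\psi=0$. Since $\varphi(y-x)=\varphi(y)e^{x\cdot y-|x|^2/2}$, every bounded $a$ satisfies
\begin{align}
\E[aG\imath]=\int a(x)\,e^{-|x|^2/2}\,b_\psi(x)\,\widehat v(x)\,\mu(dx).\label{eq:cross}
\end{align}

By Lemma~\ref{lm:second}, the map $\bar a\mapsto\E[aG\imath]$ is a well-defined bounded linear functional on the subspace $\{\bar a:a\in\calA\}$ of $L^2(f(y)dy)$. By the Hahn--Banach and Riesz theorems, there is $r\in L^2(f(y)dy)$ such that $\E[aG\imath]=\E[a\,r(Y)]$ for all $a\in\calA$.

On the space of all bounded $a$, the difference of the two sides is a linear functional that vanishes whenever the three functionals in~\eqref{eq:A} vanish. It is therefore a linear combination of them. Thus there are real numbers $\alpha_0,\alpha_1,\alpha_2$ such that $\rho\triangleq r+\alpha_0+\alpha_1c+\alpha_2k$ satisfies
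\begin{align}
\E[aG\imath]=\E[a\,\rho(Y)]\qquad\text{for all bounded }a.\label{eq:rho}
\end{align}

Let $h\triangleq\rho\varphi$. The functions $c$ and $k$ grow at most quadratically. By the Cauchy--Schwarz inequality and~\eqref{eq:f},
\begin{align}
\int|r(y)|e^{-\frac25|y|^2}dy\leq\|r(Y)\|\left(\int\frac{e^{-\frac45|y|^2}}{f(y)}dy\right)^{1/2}<\infty.
\end{align}
Hence $h\in\calH_d$. The right-hand side of~\eqref{eq:rho} equals $\int a(x)e^{-|x|^2/2}\widehat h(x)\mu(dx)$. Comparing with~\eqref{eq:cross} gives $b_\psi\widehat v=\widehat h$ $\mu$-almost everywhere. Both sides are continuous, so they agree on the support.
\end{proof}

\subsubsection{Step four: obtaining a contradiction}

The last ingredient compares growth rates in the complex plane.

\begin{lemma}
\label{lm:mult}
Let $b:\R^d\to\R$ be continuous with $|b(x)|\leq K(1+|x|^2)$, and let $\omega:\R^d\to\R$ be measurable and locally bounded. Suppose that, for every bounded, measurable, compactly supported real $v$ with $\int v\,\omega=0$, there is $h\in\calH_d$ such that $b\,\widehat v=\widehat h$ on $\R^d$. Then $b$ is constant.
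\end{lemma}
\begin{proof}
See Appendix~\ref{app:mult}.
\end{proof}

Assume that $\supp(\mu)$ is not thin. For any $\psi$, $v$, and $h$ as in Lemma~\ref{lm:dual}, the function $b_\psi\widehat v-\widehat h$ is real-analytic and vanishes on $\supp(\mu)$. It therefore vanishes on $\R^d$. By Lemma~\ref{lm:mult}, $b_\psi$ is constant for every test function $\psi$. In other words, for each fixed $x$ and every test function $\psi$,
\begin{align}
\int\psi(u)\log\frac{\ell(x,u)}{\ell(0,u)}\,q(du)=0.
\end{align}
The ratio $\ell(x,\cdot)/\ell(0,\cdot)$ is then $q$-almost everywhere constant on each $\calU_N$, and hence on $\calU$. Its numerator and denominator are probability densities, so the constant is one. The law of $U$ given $X=x$ thus does not depend on $x$, and $C=\I(X;U)=0$. This contradiction proves Theorem~\ref{th:main}.\hfill$\square$

\section{Proof of Theorem~\ref{th:ts}}
\label{sec:ts}

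\subsection{Existence and discreteness}

By Carath\'eodory's theorem, four phases suffice in the definition of $\overline C$. Take a maximizing sequence whose four weights converge. A phase of weight $\theta$ contributes at most $\frac{\theta d}{2}\log(1+KP/\theta)$, so phases with vanishing weight may be dropped. The costs and rates of the other phases are bounded, and we may assume that they converge. Applying Lemma~\ref{lm:compact} to each of these phases yields an optimal time-sharing strategy.

Let $(\mu,T)$ be an active phase of any optimal time-sharing strategy. Set $P_0\triangleq\E c(X)$, $R_0\triangleq\I(Y;U)$, and $C_0\triangleq\I(X;U)$, which are all positive and finite. We have
\begin{align}
C_0=C(P_0,R_0)=\overline C(P_0,R_0),
\end{align}
since otherwise the phase could be replaced by better ones. By Theorem~\ref{th:main}, $\supp(\mu)$ is thin.

\subsection{Unboundedness of the support}

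We now consider the scalar channel.

\subsubsection{Step one: a bound on the multipliers}

The function $\overline C$ is concave and non-decreasing, so it has a supergradient $(\gamma,\beta)$ at $(P_0,R_0)$ with $\gamma,\beta\geq0$. Every strategy of finite cost and rate then satisfies
\begin{align}
\I'(X;U')-\beta\,\I'(Y;U')-\gamma\,\E'X^2\leq C_0-\beta R_0-\gamma P_0.\label{eq:global}
\end{align}
Using $X=0$ and a constant description gives $\beta R_0+\gamma P_0\leq C_0$.

We have $C_0\leq\frac12\log(1+P_0)<P_0/2$. We also have $R_0-C_0=\I(Y;U|X)>0$. Indeed, if this quantity were zero, then $T(\cdot|y)$ would be the same for almost every $y$, and the phase would not be active. If $(\gamma,\beta)\neq(0,0)$, it follows that $(\beta+2\gamma)C_0<\beta R_0+\gamma P_0\leq C_0$. Hence, in all cases,
\begin{align}
\beta+2\gamma<1.\label{eq:mult}
\end{align}

\subsubsection{Step two: adding a remote mass point}

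Assume that $\supp(\mu)$ is bounded. Being thin, it consists of finitely many points, say $M$ points in $[-A,A]$. By~\eqref{eq:mult}, there is $\eta\in(0,\frac12)$ such that $(1-\beta)(1-2\eta)^2>2\gamma$. For large $\xi$, define
\begin{align}
\epsilon\triangleq e^{-(1-2\eta)^2\xi^2/2},\qquad t\triangleq(1-\eta)\xi,\qquad \mu'\triangleq(1-\epsilon)\mu+\epsilon\,\delta_\xi.
\end{align}
The new relay outputs $U'=U$ if $Y\leq t$, and a new symbol $*$ otherwise. All limits below are as $\xi\to\infty$.

Under $\mu$, the probability $p$ of $\{Y>t\}$ is at most $e^{-(t-A)^2/2}=o(\epsilon)$. Given $X=\xi$, the probability of $\{Y\leq t\}$ tends to zero. Let $B$ and $B'$ be the indicators of $\{X=\xi\}$ and $\{Y>t\}$. These two estimates give $\I'(B;B')=(1+o(1))\epsilon\log\frac1\epsilon$.

Under $\mu$, we have $\I(X;U')\geq\I(X;U)-\I(X;U|U')\geq C_0-p\log M$. Since $B$ is a function of $X$ and $B'$ is a function of $U'$,
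\begin{align}
\I'(X;U')\geq\I'(B;B')+(1-\epsilon)(C_0-p\log M)=C_0+(1+o(1))\,\epsilon\log\tfrac1\epsilon.
\end{align}
To bound the rate, we use $(1-\epsilon)q+\epsilon\delta_*$ as a reference output distribution. With $k$ as in Lemma~\ref{lm:relay},
\begin{align}
\I'(Y;U')&\leq\E'\big[k(Y)\mathbf 1\{Y\leq t\}\big]+\log\tfrac1{1-\epsilon}+(\epsilon+p)\log\tfrac1\epsilon\\
&\leq R_0+\epsilon\,\E\big[k(\xi+Z)\mathbf 1\{Z\leq-\eta\xi\}\big]+(1+o(1))\,\epsilon\log\tfrac1\epsilon\\
&=R_0+(1+o(1))\,\epsilon\log\tfrac1\epsilon,
\end{align}
where the last line uses the quadratic bound on $k$. Finally, $\E'X^2\leq P_0+\epsilon\xi^2$. The left-hand side of~\eqref{eq:global} therefore exceeds its right-hand side by at least
\begin{align}
\epsilon\xi^2\left(\tfrac12(1-\beta)(1-2\eta)^2-\gamma-o(1)\right),
\end{align}
which is positive for large $\xi$. This contradiction proves Theorem~\ref{th:ts}.\hfill$\square$

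\section{Conclusion}

For the real Gaussian channel with one oblivious relay, we proved that every optimal input is discrete, at every power and every finite link rate. With time-sharing, the optimal constellations are countably infinite. Three questions are not settled here. For $d\geq2$, a thin support may still contain curves, and we do not prove that it is discrete. Without time-sharing, we obtain an infinite support only when $C(P,R)=\overline C(P,R)$. Finally, the conjecture of~\cite{ZES} remains open for several separate relays. There, the $\chi_2$ term in Lemma~\ref{lm:second} involves the observations of all relays while $G$ involves only one, and our last step no longer applies.

\appendices

\section{Two Classical Results}

We recall the Donsker--Varadhan inequality~\cite{DZ} and the Phragm\'en--Lindel\"of principle~\cite[Sec.~5.61]{Titchmarsh} in the forms that we use.

\begin{theorem}
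\label{th:dv}
Let $\nu$ and $\nu'$ be probability measures with $\D(\nu\|\nu')<\infty$, and let $g$ be measurable with $\int e^g d\nu'<\infty$. Then $\int g\,d\nu$ is well defined in $[-\infty,\infty)$ and is at most $\D(\nu\|\nu')+\log\int e^gd\nu'$.
\end{theorem}

\begin{theorem}
\label{th:pl}
Let $\Phi$ be holomorphic near a closed sector of opening less than $\pi/2$, with $|\Phi(z)|\leq Ke^{K|z|^2}$ in the sector. If $|\Phi|\leq M$ on the two bounding rays, then $|\Phi|\leq M$ in the sector.
\end{theorem}

\section{Auxiliary Results}
\label{app:aux}

\begin{lemma}
The bounds in~\eqref{eq:f} hold.
\end{lemma}
\begin{proof}
Clearly $f\leq\varphi(0)\leq1$. Choose $A$ such that $\mu(\{|x|\leq A\})\geq\frac12$. Then $f(y)\geq\frac12\varphi(0)e^{-(|y|+A)^2/2}$, which gives the lower bound. Next, $\E[e^{|y-X|^2/2}|Y=y]=\varphi(0)/f(y)$. By Jensen's inequality, $\E[|y-X|^2\,|\,Y=y]\leq-2\log f(y)\leq K(1+|y|^2)$, which gives the last bound.
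\end{proof}

\begin{lemma}
\label{lm:ell}
Let $\calU_N$ be the set of all $u$ that satisfy~\eqref{eq:good}. The union of these sets has full $q$-measure. If $\psi$ is bounded, measurable, and zero outside $\calU_N$, then $b_\psi$ is real-analytic.
\end{lemma}
\begin{proof}
For $q$-almost every $u$, we have $\int\ell(x,u)\mu(dx)=\int f(y)L(y,u)dy=1$. Write
\begin{align}
\ell(x,u)=e^{-|x|^2/2}M_u(x),\qquad M_u(z)\triangleq\int e^{z\cdot y}\varphi(y)L(y,u)dy.
\end{align}
For these $u$, $M_u$ is the Laplace transform of a nonzero positive measure, so $\log M_u$ is convex on $\R^d$.

Since $\int\ell(n,u)q(du)=1$ for every $n\in\mathbb Z^d$, the sum $\sum_ne^{-|n|^2}\ell(n,u)$ is finite for almost every $u$. For such $u$, $\log M_u$ has a quadratic upper bound on $\mathbb Z^d$. By convexity on each unit cube, it has one on $\R^d$. A finite convex function is bounded below by an affine function, so $u\in\calU_N$ for some $N$. The sets $\calU_N$ are measurable because it suffices to test~\eqref{eq:good} at rational points.

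For $u\in\calU_N$, the function $M_u$ is entire and $|M_u(z)|\leq M_u(\operatorname{Re}z)$. Fix $x_0\in\R^d$. By~\eqref{eq:good}, the ratio $M_u(z)/M_u(x_0)$ is bounded on the complex unit ball around $x_0$, uniformly in $u\in\calU_N$. By Cauchy's estimates, it is within $\frac12$ of $1$ on a smaller ball that does not depend on $u$. The functions $\log\ell(\cdot,u)$ thus have uniformly bounded holomorphic extensions to that ball. By the theorems of Fubini and Morera, so does $b_\psi$.
\end{proof}

\section{Proof of Lemma~\ref{lm:compact}}
\label{app:compact}

Pass to a subsequence along which $\I_n(X;U)$ tends to its upper limit. The second moments of the inputs $\mu_n$ are bounded. By Prokhorov's theorem, we may assume that $\mu_n\to\mu$ weakly. The limit is supported in $\calX$ and has cost at most $P$.

Let $\mathcal M$ be the Polish space of probability measures on $\R^d$ with the weak topology. Replace $U$ by the conditional law $\pi\in\mathcal M$ of $Y$ given $U$. This is a function of $U$, and $(X,Y)-\pi-U$ is a Markov chain, so both mutual informations are unchanged. Let $\Pi_n$ be the law of $\pi$ under the $n$th strategy. The sets $\{\pi:\int|y|^2d\pi\leq t\}$ are compact and $\E_n|Y|^2$ is bounded, so the sequence $(\Pi_n)$ is tight. We may assume that $\Pi_n\to\Pi$ weakly. Testing against bounded continuous functions of $y$ shows that $\int\pi\,\Pi(d\pi)$ is the law $P_Y$ with density $\varphi*\mu$.

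Define the backward channel
\begin{align}
V_\mu(dx|y)\triangleq\frac{\varphi(y-x)\mu(dx)}{(\varphi*\mu)(y)}.
\end{align}
Draw $U=\pi$ from $\Pi$, then $Y$ from $\pi$, and then $X$ from $V_\mu(\cdot|Y)$. This defines a strategy with input $\mu$. Write $I(\pi,V_\mu)$ for the mutual information of the channel $V_\mu$ with input law $\pi$. For the limiting strategy, and likewise for each $n$,
\begin{align}
\I(Y;U)=\int\D(\pi\|P_Y)\,\Pi(d\pi),\qquad \I(X;U)=\I(X;Y)-\int I(\pi,V_\mu)\,\Pi(d\pi).\label{eq:rep}
\end{align}

For bounded continuous $g$, the function $(y,\mu)\mapsto\int g(x,y)V_\mu(dx|y)$ is bounded and jointly continuous. The joint law $\pi(dy)V_\mu(dx|y)$ is therefore weakly continuous in $(\pi,\mu)$. Relative entropy is jointly lower semicontinuous, so both integrands in~\eqref{eq:rep} are non-negative and lower semicontinuous in $(\pi,\mu)$. By the Portmanteau theorem applied to $\Pi_n\otimes\delta_{\mu_n}$, each integral is at most the lower limit of the corresponding integrals along the sequence.

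Finally, let $\nu$ have a density proportional to $e^{-|y|}$. Then $\I(X;Y)=\kappa_d+\E|Y|-\D(P_Y\|\nu)$, where $\kappa_d$ depends only on $d$. We have $\E_n|Y|\to\E|Y|$ by uniform integrability, so $\I(X;Y)\geq\limsup_n\I_n(X;Y)$. The lemma now follows from~\eqref{eq:rep}.\hfill$\square$

\section{Proof of Lemma~\ref{lm:mult}}
\label{app:mult}

We first treat $d=1$, and write $z=x+iy$.

\textbf{Step 1: $b$ extends to an entire function.} For $\tau\in\{1,\sqrt2\}$, choose a real pair $(\alpha_\tau,\beta_\tau)\neq(0,0)$ such that
\begin{align}
v_\tau\triangleq\alpha_\tau\mathbf 1_{[0,\tau)}+\beta_\tau\mathbf 1_{[\tau,2\tau)}
\end{align}
satisfies $\int v_\tau\,\omega=0$. Let $h_\tau$ be the corresponding function in $\calH_1$. We have
\begin{align}
\widehat v_\tau(z)=\frac{(\alpha_\tau+\beta_\tau e^{\tau z})(e^{\tau z}-1)}{z}.
\end{align}
At a zero of $\widehat v_\tau$, the number $e^{\tau z}$ is real, so $\tau y\in\pi\mathbb Z$. Hence $\widehat v_1$ and $\widehat v_{\sqrt2}$ have no common non-real zero.

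The two meromorphic functions $\widehat h_\tau/\widehat v_\tau$ agree with $b$ on $\R$ outside a discrete set, so they coincide. This common function has no non-real pole by the above, and no real pole because $b$ is continuous. It is an entire extension of $b$, which we also denote by $b$.

\textbf{Step 2: a bound on vertical lines.} Let $p(w)\triangleq(\alpha_1+\beta_1w)(w-1)$, so that
\begin{align}
b(z)\,p(e^z)=z\,\widehat h_1(z).\label{eq:bp}
\end{align}
There is $x_0>0$ such that $|p(e^z)|\geq K^{-1}e^{-|x|}$ whenever $|x|\geq x_0$. The same bound holds on the lines $y\in\frac\pi2+\pi\mathbb Z$. Indeed, $e^z$ is purely imaginary there, so $|e^z-1|\geq1$ and $|\alpha_1+\beta_1e^z|\geq\max(|\alpha_1|,|\beta_1|e^x)$. By~\eqref{eq:laplace} and~\eqref{eq:bp},
\begin{align}
|b(z)|\leq K(1+|z|)e^{3x^2}\label{eq:vert}
\end{align}
on these sets. The rest of the plane consists of rectangles of size $2x_0\times\pi$ whose boundaries lie in these sets. By the maximum principle, \eqref{eq:vert} holds everywhere with a larger constant.

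\textbf{Step 3: $b$ is a polynomial.} For $\eta>0$, define on the closed first quadrant
\begin{align}
\Phi_\eta(z)\triangleq\frac{b(z)\,e^{i\eta z^2}}{(z+i)^2}.
\end{align}
There, $|e^{i\eta z^2}|=e^{-2\eta xy}$ and $|z+i|^2\geq1+|z|^2$. On the positive real axis, $|\Phi_\eta|\leq K$ by the quadratic bound on $b$. In the sector $2\eta y\geq3x$, $|\Phi_\eta|\leq K$ by~\eqref{eq:vert}. Neither constant depends on $\eta$. The remaining sector has opening less than $\pi/2$, so Theorem~\ref{th:pl} gives the same bound there.

Letting $\eta\to0$ yields $|b(z)|\leq K|z+i|^2$ in the first quadrant. The same argument applies to $b(-z)$, and $b(\bar z)=\overline{b(z)}$. Thus $|b(z)|\leq K(1+|z|^2)$ in the whole plane, and $b$ is a polynomial.

\textbf{Step 4: $b$ is constant.} Let $z_n\triangleq i(\frac\pi2+2\pi n)$. Then $p(e^{z_n})=p(i)\neq0$. By~\eqref{eq:bp} and the Riemann--Lebesgue lemma,
\begin{align}
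\frac{b(z_n)}{z_n}=\frac{\widehat h_1(z_n)}{p(i)}\longrightarrow0.
\end{align}
A polynomial with this property is constant.

For $d\geq2$, write points of $\R^d$ as $(s,s')$ with $s\in\R$, and let $Q\triangleq[0,1]^{d-1}$. Set $\omega_0(s)\triangleq\int_Q\omega(s,s')ds'$, and fix $x'\in\R^{d-1}$. If $\int v_0\,\omega_0=0$, the hypothesis applies to $v(s,s')\triangleq v_0(s)\mathbf 1_Q(s')$ and provides some $h\in\calH_d$. Then $b(\cdot,x')\,\widehat v_0=\widehat h_0$ on $\R$, where
\begin{align}
h_0(s)\triangleq\frac{\int e^{x'\cdot s'}h(s,s')\,ds'}{\int_Qe^{x'\cdot s'}ds'}
\end{align}
belongs to $\calH_1$. By the case $d=1$, $b$ does not depend on its first coordinate. The same holds for every coordinate, so $b$ is constant.\hfill$\square$

\end{document}
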